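\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cKD}{\mathcal{KD}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ItrRes}{ItrRes}
\DeclareMathOperator{\MaxCliq}{MaxCliq}
\DeclareMathOperator{\IndCyc}{IndCyc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Matrix Completion Discriminants via Vertex Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sekiguchi and Tanigawa proved that the matrix completion discriminant of a cycle-completable graph is defined by a product with one determinant for each maximal clique and one iterated resultant for each chordless cycle.
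We give a short, self-contained proof.
A stress is read as a flow of bivectors, and this flow is rerouted while the simplicial vertices of a chordal extension are removed.
One induction of this kind replaces both the clique-sum formula and the analysis of series--parallel graphs in the original proof.
The cycle factors are handled by a closed product formula.
\end{abstract}

\maketitle

\section{Introduction}

In a symmetric matrix completion problem, some entries of a symmetric matrix are prescribed, and one asks how the others can be chosen, for instance so as to make the rank small.
Special values of the prescribed entries can produce unexpected solutions.
Consider
\[
\begin{pmatrix}
1&\cos\theta_1&x_{13}&\cos\theta_4\\
\cos\theta_1&1&\cos\theta_2&x_{24}\\
x_{13}&\cos\theta_2&1&\cos\theta_3\\
\cos\theta_4&x_{24}&\cos\theta_3&1
\end{pmatrix}
\]
with unknowns $x_{13}$ and $x_{24}$.
The completions form a plane and the matrices of rank two have codimension three, so the two can never meet transversely.
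Nevertheless, if some signed sum of the $\theta_i$ lies in $2\pi\Z$, then four coplanar unit vectors realize these angles, and their Gram matrix is a completion of rank at most two.

Sekiguchi and Tanigawa~\cite{ST} studied such coincidences for an arbitrary pattern.
Prescribe the diagonal entries and the entries on the edges of a graph $G$.
Call a completion \emph{degenerate} if, at that point, the affine space of all completions is not transverse to the manifold of symmetric matrices of the same rank.
The \emph{matrix completion discriminant} $\cD(G)$, or \emph{MC discriminant}, is the Zariski closure of the set of prescribed data that have a degenerate completion.
The main theorem of~\cite{ST} says that, for a cycle-completable graph $G$, this variety has the defining polynomial
\begin{equation}\label{eq:PG}
P_G:=\prod_{L\in\MaxCliq(G)}\det\bX[L]\prod_{C\in\IndCyc(G)}\ItrRes(C).
\end{equation}
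Here $L$ runs over the maximal cliques and $C$ over the chordless cycles of length at least four, and $\ItrRes(C)$ results from eliminating the chords of a triangulation of $C$ from the determinants of its triangles.

The purpose of this paper is to give a simpler proof of this theorem.
The hard part is to show that $P_G$ vanishes whenever there is a degenerate completion $X$.
Degeneracy is witnessed by a \emph{stress}, a nonzero matrix $Z$ with the sparsity pattern of $G$ such that $XZ=O$, and it may happen that no clique or chordless cycle supports a stress of $X$.
The proof in~\cite{ST}, which is the only earlier one known to us, first establishes a clique-sum formula by Schur complements and a perturbation argument.
It then analyzes vertex-minimal stresses on $K_4$-minor-free graphs by means of SP-trees, and builds a new completion of a cycle using Witt's theorem.

We avoid all of these steps by passing from stresses to a larger class of objects.
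If $u_i$ is the $i$th column of $X$, then the bivectors $\omega_{ij}=Z_{ij}\,u_i\wedge u_j$ form a flow on $G$ with $u_i\wedge\omega_{ij}=0$.
We retain only these two properties.
They survive when a path $s,v,t$ through a vertex $v$ of degree two is replaced by an edge $st$, even if $u_s$ and $u_t$ are parallel, which is the troublesome case for stresses.
Removing one vertex at a time, we arrive at a dependent clique or at a chordless cycle triangulated by dependent triples of columns.
In both cases a factor of $P_G$ visibly vanishes.

Several ingredients have earlier sources.
Writing forces as bivectors is the classical language of projective statics; see Crapo and Whiteley~\cite{CW} and Izmestiev~\cite[Section~4.1]{Izm}.
For a rank-two completion of a cycle, the conservation law above also occurs in the proof of~\cite[Proposition~5.1]{ST}.
The chordal extension that we use comes from the work of Barrett, Johnson, and Loewy~\cite{BJL} and Johnson and McKee~\cite{JM}.
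The cosine parametrization of cycles is due to Barrett, Johnson, and Tarazaga~\cite{BJT}, and the resulting cycle polynomial was introduced by Sturmfels and Uhler~\cite{SU}.
Laurent, Mascarin, and Telen~\cite{LMT} studied it through products over sign choices and proved a resultant formula for it.
Thus Section~\ref{sec:cycles} is a direct verification of facts known in substance from~\cite{LMT,ST}.
It is also shown in~\cite{LMT} that $P_G$ defines the algebraic boundary of the positive semidefinite completion cone, which gives the easier inclusion $\cV(P_G)\subseteq\cD(G)$.
We prove that inclusion directly, by merging two constructions from~\cite{ST}.
No result of~\cite{LMT} or~\cite{ST} is assumed.

Section~\ref{sec:pre} fixes notation and states the theorem.
Sections~\ref{sec:cycles}--\ref{sec:flow} contain the three steps of the argument, and Section~\ref{sec:proof} puts them together.

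\section{Preliminaries and main results}\label{sec:pre}

\subsection{Basic notions}

Graphs are finite and simple, and $G[S]$ is the subgraph induced by $S$.
We write $\MaxCliq(G)$ for the set of maximal cliques and $\IndCyc(G)$ for the set of induced cycles with at least four vertices.
A graph is \emph{chordal} if $\IndCyc(G)=\varnothing$.
A \emph{clique-sum} is a union of two graphs whose intersection is a complete graph, possibly empty.
The \emph{cycle-completable} graphs are those built by repeated clique-sums from complete graphs and graphs with no $K_4$-minor.
We use two textbook facts~\cite{Diestel,Dirac}.
\begin{itemize}
\item[(G1)] Induced subgraphs and clique-sums of chordal graphs are chordal. Every nonempty chordal graph has a \emph{simplicial} vertex, that is, one whose neighbors form a clique.
\item[(G2)] A graph has no $K_4$-minor if and only if it is a spanning subgraph of a chordal graph with no clique of size four. (Both conditions say that the tree-width is at most two.)
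\end{itemize}

Part (i) of the next lemma is the easy direction of a characterization from~\cite{BJL,JM}.

\begin{lemma}\label{lem:graph}
Let $G$ be cycle completable.
\begin{itemize}
\item[(i)] $G$ is a spanning subgraph of a chordal graph $H$ in which every clique with at least four vertices is a clique of $G$.
\item[(ii)] If $C\in\IndCyc(G)$, then every vertex $i\notin V(C)$ has at most two neighbors on $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) is trivial for complete graphs and follows from (G2) for graphs with no $K_4$-minor.
If $H_1,H_2$ serve for the two summands of a clique-sum, then $H_1\cup H_2$ is again a clique-sum.
It is chordal, and each of its cliques lies in $H_1$ or $H_2$.
This proves (i).

For (ii), put $S=V(C)\cup\{i\}$.
A clique of size four in $H[S]$ would be a clique of $G$ with three vertices on $C$, which is impossible.
So $G[S]$ has no $K_4$-minor by (G2).
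Three neighbors of $i$ on $C$ would give such a minor.
\end{proof}

We work over $\C$, and a bar denotes Zariski closure.
For $G=(V,E)$, let $\S^V$ be the space of symmetric matrices indexed by $V$, and let $A_G=\C^{V\cup E}$ be the space of $G$-partial matrices.
The projection $p_G:\S^V\to A_G$ records the diagonal entries and the entries on edges, and $X$ is a \emph{completion} of $p_G(X)$.
For a subgraph $F$, the restriction $A_G\to A_F$ is denoted by $p_{G,F}$.
We write $\bX=(x_{ij})$ for the symmetric matrix of indeterminates, and $X[I,J]$ and $X[I]=X[I,I]$ for submatrices.
The zero set of a polynomial $f$ is $\cV(f)$, and a \emph{defining polynomial} of a hypersurface is a square-free polynomial with that zero set.
The symbol $\doteq$ means equality up to a nonzero constant factor.

For a graph $F$ and an integer $k\ge0$, put
\[
\cW_k(F):=\overline{\{p_F(U^TU):U\in\C^{k\times V(F)}\}}\subseteq A_F.
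\]
This variety is irreducible, being the closure of a polynomial image of a vector space.
Diagonalization of quadratic forms shows that the matrices $U^TU$ are exactly the symmetric matrices of rank at most $k$.
Hence, for a nonempty clique $L$ of $G$,
\begin{equation}\label{eq:clique}
\cW_{|L|-1}(G[L])=\cV(\det\bX[L]).
\end{equation}
In particular, $\det\bX[L]$ is a constant times a power of an irreducible polynomial.
It has degree one in a diagonal variable, so it is irreducible.

\subsection{Degeneracy and stresses}

Let $M_r\subseteq\S^V$ be the manifold of matrices of rank $r$.
A matrix $X\in M_r$ is a \emph{degenerate} completion of $p_G(X)$ if $\ker p_G+T_{M_r}(X)\ne\S^V$, where $T_{M_r}(X)$ is the tangent space.
Let $\Sigma(G)\subseteq A_G$ consist of the partial matrices with a degenerate completion.
Following~\cite{ST}, set
\[
\cD(G):=\overline{\Sigma(G)},\qquad
\cKD(G):=\bigcup_{L\in\MaxCliq(G)}\cV(\det\bX[L]),\qquad
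\cR(G):=\overline{\Sigma(G)\setminus\cKD(G)}.
\]

Let $\S_G\subseteq\S^V$ consist of the matrices whose off-diagonal entries vanish on all nonedges.
A \emph{stress} of $X$ is a matrix $Z\in\S_G$ with $XZ=O$.
The following criterion is standard.

\begin{lemma}\label{lem:stress}
A completion is degenerate if and only if it has a nonzero stress.
\end{lemma}

\begin{proof}
The manifold $M_r$ is the orbit of $X$ under congruence, so $T_{M_r}(X)$ consists of the matrices $XB+B^TX$ with $B\in\C^{V\times V}$.
For symmetric $Z$ we have $\tr(Z(XB+B^TX))=2\tr(B^TXZ)$.
Thus, for the trace pairing, $T_{M_r}(X)^\perp=\{Z:XZ=O\}$.
Since $(\ker p_G)^\perp=\S_G$, the orthogonal complement of $\ker p_G+T_{M_r}(X)$ is the space of stresses of $X$.
\end{proof}

\subsection{Iterated resultants along a triangulation}

Let $C$ be a cycle.
If $C$ is a triangle, put $\ItrRes(C):=\det\bX[V(C)]$.
Otherwise choose a vertex $v$, with neighbors $s$ and $t$, let $C'$ be the cycle in which the path $s,v,t$ is replaced by an edge $st$, and put
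\[
\ItrRes(C):=\Res_{x_{st}}\bigl(\det\bX[\{s,v,t\}],\ \ItrRes(C')\bigr).
\]
This is a polynomial on $A_C$.
The triples $\{s,v,t\}$ used in the recursion, together with the last triangle, form a triangulation of $C$, and the chosen vertices form an \emph{ear-removal order} of it.
Every triangulation arises in this way.
A triangle is regarded as its own triangulation.

We need two properties of the resultant of polynomials $f,g$ of positive degree in a variable $\xi$; see~\cite[Chapter~3, Section~1]{CLO}.
\begin{itemize}
\item[(R1)] $\Res_\xi(f,g)$ lies in the ideal generated by $f$ and $g$.
\item[(R2)] If $f=c\prod_j(\xi-\eta_j)$ with $c\ne0$, then $\Res_\xi(f,g)=c^{\deg g}\prod_jg(\eta_j)$.
\end{itemize}

\subsection{Main result}

The following statement combines Theorems~2.4 and~2.5 of~\cite{ST}.

\begin{thm}[Sekiguchi--Tanigawa]\label{thm:main}
For a cycle $C$ of length at least four, $\ItrRes(C)$ is irreducible, does not depend on the triangulation or the ear-removal order up to a nonzero scalar, and has zero set $\cR(C)$.
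For every cycle-completable graph $G$,
\[
\cD(G)=\cKD(G)\cup\bigcup_{C\in\IndCyc(G)}p_{G,C}^{-1}\cR(C),
\]
and the polynomial $P_G$ in~\eqref{eq:PG} is a defining polynomial of $\cD(G)$.
\end{thm}

\subsection{Outline of the proof}

Section~\ref{sec:cycles} computes $\ItrRes(C)$ in closed form and identifies its zero set with $\cW_2(C)$.
In view of~\eqref{eq:clique}, every factor of $P_G$ then defines a variety $\cW_k(F)$ for an induced subgraph $F$.
Section~\ref{sec:lift} lifts these varieties to $\cD(G)$.
Section~\ref{sec:flow} gives the elimination argument for the opposite inclusion.
The three sections are independent of one another.

\section{Iterated resultants for cycles}\label{sec:cycles}

Throughout this section, $C$ is a cycle with $m\ge3$ vertices.

\subsection{A product formula}

Every point of $A_C$ with nonzero diagonal entries can be written as
\begin{equation}\label{eq:subst}
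x_{ii}=r_i^2\quad(i\in V(C)),\qquad x_{ij}=r_ir_j\cos\theta_{ij}\quad(ij\in E(C)),
\end{equation}
with $r_i\in\C\setminus\{0\}$ and $\theta_{ij}\in\C$.
Fix an edge $e_0$ and define
\[
\Pi_C:=\Bigl(\prod_{i\in V(C)}r_i\Bigr)^{2^{m-2}}
\prod_{\substack{\varepsilon\in\{\pm1\}^{E(C)}\\ \varepsilon_{e_0}=1}}
\sin\Bigl(\frac12\sum_{e\in E(C)}\varepsilon_e\theta_e\Bigr).
\]
As the sine is odd, changing $e_0$ affects at most the sign of $\Pi_C$.
Given an edge $st$, take $e_0\neq st$ and pair the factors that differ only in $\varepsilon_{st}$.
The identity $2\sin\frac{\phi+\theta}{2}\sin\frac{\phi-\theta}{2}=\cos\theta-\cos\phi$ gives
\begin{equation}\label{eq:edge}
\Pi_C\doteq\prod_{i\ne s,t}x_{ii}^{2^{m-3}}\ \prod_{\phi}\bigl(x_{st}-r_sr_t\cos\phi\bigr),
\end{equation}
where $\phi$ runs over the $2^{m-2}$ sums $\sum_{e\ne st}\varepsilon_e\theta_e$ with $\varepsilon_{e_0}=1$.

\begin{prop}\label{prop:product}
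For every triangulation and ear-removal order, $\ItrRes(C)\doteq\Pi_C$ under the substitution~\eqref{eq:subst}.
Consequently, $\ItrRes(C)$ is independent of these choices up to a nonzero scalar.
For each edge $st$, it has degree $2^{m-2}$ in $x_{st}$, with leading coefficient $\doteq\prod_{i\ne s,t}x_{ii}^{2^{m-3}}$.
\end{prop}

\begin{proof}
The consequences follow from the first assertion and~\eqref{eq:edge}, because the points~\eqref{eq:subst} are dense in $A_C$.
We use induction on $m$.
For a path $s,v,t$ in $C$, substitute~\eqref{eq:subst} for the entries other than $x_{st}$ and complete the square:
\[
\det\bX[\{s,v,t\}]=-x_{vv}(x_{st}-\eta_+)(x_{st}-\eta_-),\qquad
\eta_\pm=r_sr_t\cos(\theta_{sv}\pm\theta_{vt}).
\]
For $m=3$, this agrees with~\eqref{eq:edge}.
For $m\ge4$, let $v$ be the first vertex removed.
By induction, $\ItrRes(C')\doteq\Pi_{C'}$, and its degree in $x_{st}$ is $2^{m-3}$.
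Hence (R2) gives
\[
\ItrRes(C)\doteq r_v^{2^{m-2}}\cdot
\Pi_{C'}\big|_{\theta_{st}=\theta_{sv}+\theta_{vt}}\cdot
\Pi_{C'}\big|_{\theta_{st}=\theta_{sv}-\theta_{vt}}.
\]
Take $e_0=st$ for $C'$ and $e_0=sv$ for $C$.
The two copies of $\Pi_{C'}$ supply the sine factors of $\Pi_C$ with $\varepsilon_{vt}=1$ and with $\varepsilon_{vt}=-1$, respectively.
Together they also supply $r_i^{2^{m-2}}$ for each $i\ne v$.
So the right-hand side is $\Pi_C$.
\end{proof}

\subsection{The zero set}

\begin{lemma}\label{lem:vanish}
Let $X\in\S^{V(C)}$.
If $\det X[\Delta]=0$ for every triangle $\Delta$ of some triangulation of $C$, then $\ItrRes(C)$ vanishes at $p_C(X)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:product}, we may compute $\ItrRes(C)$ along this triangulation.
By (R1), it then lies in the ideal generated by the polynomials $\det\bX[\Delta]$.
\end{proof}

\begin{prop}\label{prop:irred}
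The polynomial $\ItrRes(C)$ is irreducible, and its zero set is $\cW_2(C)$.
\end{prop}

\begin{proof}
Write $P=\ItrRes(C)$.
Lemma~\ref{lem:vanish} gives $\cW_2(C)\subseteq\cV(P)$.

Conversely, let $a\in\cV(P)$ have nonzero diagonal entries, and write it as in~\eqref{eq:subst}.
By Proposition~\ref{prop:product}, some sum $\sum_e\varepsilon_e\theta_e$ lies in $2\pi\Z$.
Number the vertices $1,\dots,m$ cyclically, and put $\varphi_1=0$ and $\varphi_{i+1}=\varphi_i+\varepsilon_{i,i+1}\theta_{i,i+1}$ for $i<m$.
The matrix $U$ with columns $r_i(\cos\varphi_i,\sin\varphi_i)^T$ satisfies $p_C(U^TU)=a$, so $a\in\cW_2(C)$.
No variable $x_{ss}$ divides $P$, since it does not divide the leading coefficient of $P$ in $x_{st}$ for an edge $st$.
Therefore the points $a$ just considered are dense in $\cV(P)$, and $\cV(P)=\cW_2(C)$.

As $\cW_2(C)$ is irreducible, $P\doteq Q^k$ for an irreducible polynomial $Q$.
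For two different linear forms $\phi,\phi'$ in~\eqref{eq:edge}, neither $\phi-\phi'$ nor $\phi+\phi'$ is identically zero.
So we can choose the angles $\theta_e$, $e\ne st$, to make the numbers $\cos\phi$ distinct.
Then $P$ specializes to a nonconstant polynomial in $x_{st}$ with simple roots, and hence $k=1$.
\end{proof}

\section{Lifting to the whole graph}\label{sec:lift}

The next lemma treats cliques and cycles at once.
Its way of filling in the missing rows follows~\cite[Proposition~2.3 and Theorem~6.1]{ST}.
The description of stresses by the cokernel of a Jacobian is familiar from rigidity theory~\cite{SC}.

\begin{lemma}\label{lem:lift}
Let $F=G[S]$ be an induced subgraph of a graph $G$, and let $0\le k\le|S|$.
Suppose that $\cW_k(F)\ne A_F$ and that every vertex outside $S$ has at most $k$ neighbors in $S$.
Then $p_{G,F}^{-1}\cW_k(F)\subseteq\cD(G)$.
\end{lemma}

\begin{proof}
The matrices $U=(u_j)_{j\in S}\in\C^{k\times S}$ in which any $k$ columns are linearly independent are dense, and $p_{G,F}$ is a coordinate projection.
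It therefore suffices to show that $a\in\Sigma(G)$ whenever $p_{G,F}(a)=p_F(U^TU)$ for such a $U$.

The image of the map $U\mapsto p_F(U^TU)$ contains no Euclidean open set, so its differential $B\mapsto p_F(U^TB+B^TU)$ is nowhere surjective.
The trace pairing identifies $\S_F$ with the dual of $A_F$.
Hence there is a nonzero $Z\in\S_F$ with
\[
0=\tr\bigl(Z(U^TB+B^TU)\bigr)=2\tr(B^TUZ)\quad\text{for all }B\in\C^{k\times S},
\]
that is, with $UZ=O$.

For each $i\notin S$, choose $u_i\in\C^k$ such that $u_i^Tu_j=a_{ij}$ for all neighbors $j\in S$ of $i$.
This is possible because those vectors $u_j$ are linearly independent.
Set $X_{ij}=u_i^Tu_j$ whenever $i$ or $j$ lies in $S$, and choose the other entries so that $X$ is a completion of $a$.
The $i$th row of $X[V,S]Z$ is $u_i^TUZ=0$.
Thus $Z$, extended by zeros, is a nonzero stress of $X$, and Lemma~\ref{lem:stress} applies.
\end{proof}

\section{Flows and vertex elimination}\label{sec:flow}

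\subsection{Flows of bivectors}

Attach to each vertex $i$ of $G$ a vector $u_i$ in a fixed vector space $\C^N$.
We call a set of vertices \emph{linearly dependent} or \emph{linearly independent} according to the family of vectors attached to it.
A cycle is \emph{flat} if it has a triangulation all of whose triangles are linearly dependent.
A \emph{flow} on $G$ is a family of bivectors $\omega_{ij}\in\bigwedge^2\C^N$, $i,j\in V$, with $\omega_{ij}=0$ unless $ij\in E$, such that
\[
\omega_{ji}=-\omega_{ij},\qquad u_i\wedge\omega_{ij}=0,\qquad \sum_{j\in V}\omega_{ij}=0 .
\]
The first two conditions show that $\omega_{ij}$ is annihilated by both $u_i$ and $u_j$.

We use one observation about a bivector $\alpha$.
\begin{itemize}
\item[(B)] If $u,u'$ are linearly independent and $u\wedge\alpha=u'\wedge\alpha=0$, then $\alpha$ is a multiple of $u\wedge u'$. In particular, three vectors that annihilate the same nonzero $\alpha$ are linearly dependent.
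\end{itemize}
To see this, expand $\alpha$ with respect to a basis of $\C^N$ that begins with $u,u'$.

\subsection{Eliminating a simplicial vertex}

\begin{lemma}\label{lem:elim}
Let $G$ be a spanning subgraph of a chordal graph $H$ in which every clique with at least four vertices is linearly independent.
If $G$ carries a nonzero flow $\omega$, then $G$ has a flat induced cycle, possibly a triangle.
\end{lemma}

\begin{proof}
We use induction on $|V|$; there is no nonzero flow when $|V|\le2$.
Let $v$ be a simplicial vertex of $H$, and let $K$ be the clique consisting of $v$ and its neighbors in $H$.
If $\omega_{vj}=0$ for all $j$, apply the induction hypothesis to $G-v\subseteq H-v$.
So assume that some $\omega_{vj}$ is nonzero.

If $|K|\ge4$, then $K$ is linearly independent, and (B) gives $\omega_{vj}=c_j\,u_v\wedge u_j$ for $j\in K\setminus\{v\}$.
The bivectors $u_v\wedge u_j$ are linearly independent, so $\sum_j\omega_{vj}=0$ forces all $c_j$ to vanish, a contradiction.
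Hence $|K|\le3$.
The sum $\sum_j\omega_{vj}=0$ has at least two nonzero terms.
It follows that $K=\{s,v,t\}$, that $s$ and $t$ are precisely the neighbors of $v$ in $G$, and that
\[
\alpha:=\omega_{sv}=\omega_{vt}\ne0.
\]
Each of $u_s,u_v,u_t$ annihilates $\alpha$, so $\{s,v,t\}$ is linearly dependent by (B).
If $st\in E$, then this triangle is the required cycle.

Otherwise let $G':=G-v+st$, a spanning subgraph of $H-v$.
Send $\alpha$ along the new edge: put $\omega'_{st}=\alpha=-\omega'_{ts}$, and keep $\omega$ on all other edges of $G'$.
The sums at $s$ and $t$ do not change, and $u_s,u_t$ annihilate $\alpha$, so $\omega'$ is a nonzero flow on $G'$.
By induction, $G'$ has a flat induced cycle $C'$.
If $C'$ does not use the edge $st$, then it is an induced cycle of $G$.
If it does, replace $st$ by the path $s,v,t$.
The new cycle is induced in $G$, since $st\notin E$ and $v$ has no other neighbors.
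It is flat, since we may add the triangle $\{s,v,t\}$ to the triangulation of $C'$.
\end{proof}

\begin{prop}\label{prop:local}
Let $G$ be cycle completable, let $X\in\S^V$ have a nonzero stress $Z$, and attach to each vertex $i$ the $i$th column $u_i$ of $X$.
Then some clique of $G$ is linearly dependent, or some $C\in\IndCyc(G)$ is flat.
\end{prop}

\begin{proof}
Suppose that all cliques of $G$ are linearly independent.
Put $\omega_{ij}:=Z_{ij}\,u_i\wedge u_j$.
This is a flow, because $XZ=O$ gives
\[
\sum_j\omega_{ij}=u_i\wedge\sum_jZ_{ij}u_j=0.
\]
As no $u_i$ is zero, $Z$ cannot be diagonal.
So $Z_{ij}\ne0$ for some edge $ij$, and $\omega_{ij}\ne0$ because this edge is linearly independent.
Now apply Lemma~\ref{lem:elim} with the graph $H$ of Lemma~\ref{lem:graph}(i).
The flat induced cycle that it provides is not a triangle, since the triangles of $G$ are linearly independent.
\end{proof}

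\begin{remark}
A flat cycle need not support a stress of $X$.
In the example of~\cite[Section~3.4]{ST}, the graph is $K_{2,3}$ with parts $\{1,2\}$ and $\{3,4,5\}$, we have $u_1=u_2$, and no cycle supports a nonzero stress.
Yet every $4$-cycle is flat, as the chord $12$ shows.
Eliminating vertex $3$ puts the bivector $u_1\wedge u_3$ on this chord.
It is not a multiple of $u_1\wedge u_2=0$, so the new flow does not come from a stress.
This is why Lemma~\ref{lem:elim} is stated for flows.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be cycle completable.
We first show that
\begin{equation}\label{eq:zero}
\cD(G)=\cV(P_G).
\end{equation}

Let $a\in\Sigma(G)$.
By Lemma~\ref{lem:stress}, some completion $X$ of $a$ has a nonzero stress, and Proposition~\ref{prop:local} applies.
If a clique is linearly dependent, then $\det X[L]=0$ for any maximal clique $L$ containing it.
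If $C\in\IndCyc(G)$ is flat, then $\det X[\Delta]=0$ for all triangles $\Delta$ of a triangulation of $C$, and $\ItrRes(C)$ vanishes at $a$ by Lemma~\ref{lem:vanish}.
In both cases $P_G(a)=0$.
Taking closures gives $\cD(G)\subseteq\cV(P_G)$.

Conversely, a vertex outside a maximal clique $L$ has at most $|L|-1$ neighbors in $L$.
So~\eqref{eq:clique} and Lemma~\ref{lem:lift}, with $k=|L|-1$, give $\cV(\det\bX[L])\subseteq\cD(G)$.
For $C\in\IndCyc(G)$, Lemma~\ref{lem:graph}(ii), Proposition~\ref{prop:irred}, and Lemma~\ref{lem:lift}, with $k=2$, give $\cV(\ItrRes(C))\subseteq\cD(G)$.
This proves~\eqref{eq:zero}.

All factors of $P_G$ are irreducible.
The factor belonging to a clique or cycle with vertex set $S$ involves $x_{ii}$ exactly when $i\in S$; for cycles this is seen from the leading coefficients in Proposition~\ref{prop:product}.
Different factors have different sets $S$, so they are not proportional.
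Thus $P_G$ is square-free and is a defining polynomial of $\cD(G)$.

Finally, let $C$ be any cycle of length at least four.
The irreducibility of $\ItrRes(C)$ and its independence of choices are Propositions~\ref{prop:irred} and~\ref{prop:product}.
Since $C$ is cycle completable, \eqref{eq:zero} gives $\cD(C)=\cKD(C)\cup\cW_2(C)$, and therefore $\cR(C)\subseteq\cW_2(C)$.
On the other hand, $\cW_2(C)\subseteq\cD(C)\subseteq\cKD(C)\cup\cR(C)$.
The variety $\cW_2(C)$ is irreducible, and it is not contained in $\cKD(C)$, because $p_C(U^TU)\notin\cKD(C)$ when the columns of $U\in\C^{2\times V(C)}$ are pairwise linearly independent.
Hence $\cR(C)=\cW_2(C)=\cV(\ItrRes(C))$.
With this identity, \eqref{eq:zero} becomes the asserted decomposition of $\cD(G)$.
\end{proof}

\end{document}
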